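\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\mathbf{P}_N}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ld}{\lambda}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}

\begin{document}

\title[Focusing Gibbs measures: a short proof]
{A short proof of the dichotomy for focusing Gibbs measures with harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
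Robert, Seong, Tolomeo, and Wang (2022) proved that the focusing Gibbs measure with harmonic potential and Wick-ordered mass cutoff, on the line or on radial functions in $\R^d$, is normalizable exactly when $p<2+\frac4d$. We give a short proof of their full theorem. Normalizability follows by adding a chemical potential and applying Gaussian concentration once. Non-normalizability follows from Jensen's inequality on a polydisc. Neither stochastic calculus nor eigenfunction estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Gibbs measure of the focusing nonlinear Schr\"odinger equation in a harmonic trap,
\[
i\partial_t u=(-\Delta+|x|^2)u-|u|^{p-2}u,\qquad (t,x)\in\R\times\R^d,\quad 2<p<\infty .
\]
If $\mu$ denotes the Gaussian measure with covariance $(-\Delta+|x|^2)^{-1}$, restricted to radial functions when $d\ge2$, the measure in question is
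\begin{equation}\label{gibbs}
d\rho(u)=\cZ_K^{-1}\,\ind_{\{|\int :|u|^2:\,dx|\le K\}}
\exp\Big(\frac1p\int_{\R^d}|u|^p\,dx\Big)\,d\mu(u).
\end{equation}
The mass is cut off because the energy is unbounded below, and it is Wick-ordered because $\mu$ does not charge $L^2$. One says that $\rho$ is normalizable if $\cZ_K<\infty$.

On the circle, this problem goes back to Lebowitz, Rose, and Speer \cite{LRS} and Bourgain \cite{BO94}, and was completed by Oh, Sosoe, and Tolomeo \cite{OST}. There the critical exponent is $p=6$, and at this exponent the answer depends on $K$.

In the harmonic trap, Burq, Thomann, and Tzvetkov \cite{BTT} constructed the measure for $d=1$ and $p=4$, and Deng \cite{Deng} did so for $d=2$ and $p<4$. Robert, Seong, Tolomeo, and Wang \cite{RSTW} then showed that the threshold is $p^*(d)=2+\frac4d$, and that normalizability fails at the threshold for every $K$. Both halves of their proof use the Bou\'e--Dupuis variational formula and $L^p$ bounds on Hermite and Laguerre functions. The first half also uses the Wiener chaos estimate. The second needs a random drift, built from a system of stochastic differential equations, which cancels the low modes of the field.

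Dinh and Rougerie \cite{DR} gave another route to normalizability for $d=1$, through Schatten class estimates and a fractional Gagliardo--Nirenberg inequality. Dinh, Rougerie, Tolomeo, and Wang \cite{DRTW} treated anharmonic traps, and noted that their approach can also simplify the harmonic case. They replace the eigenfunction bounds by Green function bounds, obtained from a heat kernel involving Bessel functions, and keep the variational formula. The recent work of Greco and Wang \cite{GW} on vanishing coupling constants also relies on that formula.

Our purpose is to prove the whole result of \cite{RSTW} by direct estimates of finite dimensional Gaussian integrals. Beyond basic analysis and probability, we take for granted only the spectrum of the harmonic oscillator and the Gagliardo--Nirenberg--Sobolev inequality.

\subsection{Harmonic potential}\label{SUB:op}
Let $\cL=-\Delta+|x|^2$. For $d=1$, the Hermite functions $\{h_n\}_{n\ge0}$ are real-valued Schwartz functions which form an orthonormal basis of $L^2(\R)$ and satisfy
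\[
\cL h_n=\ld_n^2h_n,\qquad \ld_n^2=2n+1 .
\]
Let $\PN$ be the orthogonal projection onto $E_N=\operatorname{span}\{h_0,\dots,h_N\}$. We identify $E_N$ with $\CC^{N+1}$ through this basis. We write $\|\cdot\|_p$ for the $L^p$ norm and set
\[
\|f\|_{\cH^1}^2=\|\nabla f\|_2^2+\||x|f\|_2^2=\sum_{n\ge0}\ld_n^2|\langle f,h_n\rangle|^2 .
\]
In every dimension, we put
\[
\theta=d\Big(\frac12-\frac1p\Big)>0,\qquad\text{so that}\qquad p<p^*(d)\iff p\theta<2 .
\]
The Gagliardo--Nirenberg--Sobolev inequality \cite{Nir} states that if $\theta<1$, then
\begin{equation}\label{GNS}
\|f\|_p\les\|\nabla f\|_2^{\theta}\,\|f\|_2^{1-\theta},\qquad f\in H^1(\R^d).
\end{equation}
Note that $\theta<1$ whenever $p<p^*(d)$. Here $A\les B$ means $A\le CB$, and $A\sim B$ means $A\les B\les A$. Constants depend only on $d$ and $p$ unless otherwise indicated.

\subsection{Measure construction and main results}\label{SUB:main}
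Let $\{g_n\}_{n\ge0}$ be independent complex Gaussian variables with density $\pi^{-1}e^{-|z|^2}$. Let $\mu$ be the law of the random tempered distribution
\[
u=\sum_{n\ge0}\frac{g_n}{\ld_n}h_n .
\]
Then $u_N=\PN u$ has the density
\begin{equation}\label{density}
\prod_{n=0}^N\frac{\ld_n^2}{\pi}e^{-\ld_n^2|z_n|^2},\qquad z\in\CC^{N+1}.
\end{equation}
Its mean mass is $s_N=\sum_{n=0}^N\ld_n^{-2}$, so $s_N\sim\log N$ for $N\ge2$. Its Wick-ordered mass is
\[
M_N=\int :\!|u_N|^2\!:dx=\|u_N\|_2^2-s_N=\sum_{n=0}^N\frac{|g_n|^2-1}{\ld_n^2}.
\]
The terms of this sum are independent and centered, with summable variances $\ld_n^{-4}$. Hence $M_N$ converges almost surely and in $L^2(\mu)$. The limit $M$ is, by definition, $\int:\!|u|^2\!:dx$.

For $K>0$ and a coupling constant $\kappa>0$, define
\[
G_N=\ind_{\{|M_N|\le K\}}e^{\kappa\|u_N\|_p^p},\qquad
G=\ind_{\{|M|\le K\}}e^{\kappa\|u\|_p^p},
\]
and let $\cZ_{K,N}=\int G_N\,d\mu$ and $\cZ_K=\int G\,d\mu$. Corollary~\ref{COR:Lp} below, applied with an exponent close to $2$, shows that $u$ is almost surely a function. Thus $\|u\|_p\in[0,\infty]$ is defined for every $p$.

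The measure \eqref{gibbs} corresponds to $\kappa=\frac1p$. A different convention for the variance of $g_n$ only rescales $\kappa$ and $K$, so it is covered as well. The one dimensional result of \cite{RSTW} reads as follows.

\begin{theorem}\label{THM:1}
Let $d=1$ and $\kappa,K>0$.
\begin{itemize}
\item[\textup{(i)}] \textup{(subcritical case)} If $2<p<6$, then for every $1\le r<\infty$,
\begin{equation}\label{unif}
\sup_N\|G_N\|_{L^r(\mu)}<\infty ,
\end{equation}
and $G_N\to G$ in $L^r(\mu)$. Moreover $0<\cZ_K<\infty$, and $\cZ_{K,N}^{-1}G_N\,d\mu$ converges in total variation to the probability measure $d\rho=\cZ_K^{-1}G\,d\mu$. In particular, $\rho\ll\mu$.

\smallskip
\item[\textup{(ii)}] \textup{(critical and supercritical cases)} If $p\ge6$, then
\begin{equation}\label{div}
\lim_{N\to\infty}\cZ_{K,N}=\infty ,
\end{equation}
and $\cZ_K=\infty$. In particular, $G\,d\mu$ cannot be normalized.
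\end{itemize}
\end{theorem}

For (i), we bound the cutoff by $e^{a(K-M_N)}$ with $a$ large. This replaces $\cL$ by $\cL+a$ at a cost $e^{O(a\log a)}$. Under the new Gaussian measure, the event $\|u_N\|_p>t$ has probability at most $e^{-ca^{1-\theta}t^2}$, and the choice $a=t^p$ gives \eqref{unif}.

For (ii), we observe that the cutoff asks $u_N$ to have mass about $\log N$. A function in $E_N$ with this mass can have $\|f\|_p^p\ges(N^\theta\log N)^{p/2}$, and forcing all $N+1$ coordinates of $u_N$ to be close to those of $f$ costs only $e^{-O(N\log N)}$. Since $p/2>1$, the gain exceeds the cost even when $p\theta=2$.

\subsection{Higher dimensional cases}
For $d\ge2$, the space $L^2_{\mathrm{rad}}(\R^d)$ has an orthonormal basis of real-valued radial Schwartz functions $h_n$ with $\cL h_n=\ld_n^2h_n$ and $\ld_n^2=4n+d$; see \cite{IRT}. With this basis, we keep all the definitions above.

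\begin{theorem}\label{THM:2}
Let $d\ge2$ and $\kappa,K>0$.
\begin{itemize}
\item[\textup{(i)}] \textup{(subcritical case)} If $2<p<p^*(d)$, all the conclusions of Theorem~\ref{THM:1}~\textup{(i)} hold.

\smallskip
\item[\textup{(ii)}] \textup{(critical and supercritical cases)} If $p\ge p^*(d)$, all the conclusions of Theorem~\ref{THM:1}~\textup{(ii)} hold.
\end{itemize}
\end{theorem}

In \cite{RSTW}, part (ii) is stated for $p<\frac{2d}{d-2}$ when $d\ge3$, the range in which the potential energy is almost surely finite. Our argument does not use this condition. We prove the two theorems together.

\begin{remark}
Several ideas below come from earlier work.

(i) Trading a mass constraint for a chemical potential is the Cram\'er--Chernoff method. It is familiar from the spherical model, a relative of which was used by Brydges and Slade \cite{BS} for the focusing equation on the two-dimensional torus. Gaussian concentration and Gaussian measures with a shifted mass also appear in the recent study \cite{ZZZ} of the quintic ensemble.

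(ii) Estimating the diagonal of the Green function instead of individual eigenfunctions follows \cite{LNR,DR,DRTW}, and the conclusion of Lemma~\ref{LEM:green} is known \cite{IRT,RSTW}. Our proof of it is a weighted form of Strauss's radial lemma \cite{Strauss}.

(iii) Testing the partition function on a concentrating profile goes back to \cite{LRS}. The fact that the Wick-ordered cutoff admits profiles of logarithmically large mass is the mechanism of \cite{OSeT,RSTW}. What changes here is that the polydisc replaces their stochastic drift. The passages to the limit $N\to\infty$ follow the outline of \cite{RSTW}.
\end{remark}

\section{Preliminaries}

\subsection{The variance of the field}
Let $\sigma_N(x)=\E|u_N(x)|^2=\sum_{n=0}^N\ld_n^{-2}h_n(x)^2$, and let $\sigma(x)\in[0,\infty]$ be its increasing limit.

\begin{lemma}\label{LEM:green}
If $\theta<1$, then $\sigma\in L^{p/2}(\R^d)$.
\end{lemma}

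\begin{proof}
Fix $\alpha$ such that
\begin{equation}\label{alpha}
\max(0,d-1-\theta)<\alpha<d,
\end{equation}
and put $\beta=\alpha-d+1\in(-\theta,1)$. Let $f\in E_N$. We have $|y|^\beta\le|y|$ outside the unit ball, and $|y|^\beta\in L^{d/\theta}$ on the unit ball. Since $\frac12=\frac\theta d+\frac1p$, H\"older's inequality and \eqref{GNS} give
\[
\||y|^\beta f\|_2\les\||y|f\|_2+\|f\|_p\les\|f\|_{\cH^1}.
\]
Let $x\ne0$ and $\omega=x/|x|$. Integrating the derivative of $|f|^2$ along the ray from $x$ to infinity, we get
\[
|x|^\alpha|f(x)|^2
\le2\int_{|x|}^\infty s^\alpha|f(s\omega)|\,|\nabla f(s\omega)|\,ds
\les\int_{\R^d}|y|^\beta|f|\,|\nabla f|\,dy
\les\|f\|_{\cH^1}^2 .
\]
The middle step uses that $d=1$ or $f$ is radial.

Now choose $f=\sum_{n=0}^N\ld_n^{-2}h_n(x)h_n$, for which $f(x)=\|f\|_{\cH^1}^2=\sigma_N(x)$. We obtain $\sigma_N(x)\le C_\alpha|x|^{-\alpha}$ for all $N$, and so $\sigma(x)\le C_\alpha|x|^{-\alpha}$.

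Since $0<\theta<1$, the number $\frac{2d}p=d-2\theta$ lies in the open interval \eqref{alpha}. We conclude by taking $\alpha<\frac{2d}p$ for $|x|\le1$, and $\alpha>\frac{2d}p$ for $|x|>1$.
\end{proof}

\begin{corollary}\label{COR:Lp}
Let $\theta<1$. There is $m=m(d,p)<\infty$ such that
\[
\E\Big\|\sum_{n=0}^Nc_ng_nh_n\Big\|_p\le m
\]
for every $N$ and all coefficients with $|c_n|\le\ld_n^{-1}$. Moreover, $u\in L^p$ almost surely and $\E\|u-u_N\|_p^p\to0$.
\end{corollary}

\begin{proof}
At each point $x$ the sum is a complex Gaussian variable. Hence, by Fubini's theorem,
\[
\E\Big\|\sum_{n=0}^Nc_ng_nh_n\Big\|_p^p
=\E|g_0|^p\int_{\R^d}\Big(\sum_{n=0}^N|c_n|^2h_n^2\Big)^{p/2}dx
\les\int_{\R^d}\sigma^{p/2}\,dx .
\]
This proves the first claim. For $N'>N$, the same identity gives
$\E\|u_{N'}-u_N\|_p^p\les\int(\sigma-\sigma_N)^{p/2}dx$, which tends to $0$ by dominated convergence. So $u_N$ converges in $L^p(\mu;L^p(\R^d))$. The limit is $u$, because $u_N\to u$ as distributions.
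\end{proof}

\subsection{Gaussian concentration}
The next inequality is classical. For completeness we include the proof of Maurey and Pisier \cite{Pisier}.

\begin{lemma}\label{LEM:conc}
Let $X=(g_0,\dots,g_N)$, and let $F:\CC^{N+1}\to\R$ be $L$-Lipschitz for the Euclidean norm. Then, for $t>0$,
\[
\PP\big(F(X)>\E F(X)+t\big)\le e^{-t^2/(4L^2)} .
\]
\end{lemma}

\begin{proof}
By mollification, we may assume that $F$ is smooth on $\R^{2N+2}$. Let $X'$ be an independent copy of $X$, and let $X_\tau=X\sin\tau+X'\cos\tau$. For each $\tau$, the pair $(X_\tau,\partial_\tau X_\tau)$ has the law of $(X,X')$, and
\[
F(X)-F(X')=\int_0^{\pi/2}\nabla F(X_\tau)\cdot\partial_\tau X_\tau\,d\tau .
\]
Apply Jensen's inequality in $X'$ and then in $\tau$. Since the real coordinates of $X'$ have variance $\frac12$, we get for $s>0$
\[
\E e^{s(F(X)-\E F(X))}\le\E e^{s(F(X)-F(X'))}
\le\E e^{\frac{\pi s}2\nabla F(X)\cdot X'}
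=\E e^{\frac{\pi^2s^2}{16}|\nabla F(X)|^2}\le e^{s^2L^2}.
\]
Markov's inequality with $s=t/(2L^2)$ finishes the proof.
\end{proof}

\section{Normalizability}

Part (i) of both theorems rests on the following estimate, in which the chemical potential $a$ is a free parameter.

\begin{lemma}\label{LEM:tail}
Let $\theta<1$. There are $c,C>0$ such that for all $N\ge0$, $K>0$, $a\ge2$, and $t\ge2m$,
\begin{equation}\label{tail}
\mu\big(\|u_N\|_p>t,\ M_N\le K\big)\le\exp\big(aK+Ca\log a-c\,a^{1-\theta}t^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We use $\ind_{\{M_N\le K\}}\le e^{aK}e^{-aM_N}$. Multiplication by $e^{-aM_N}$ turns the $n$-th factor of the density \eqref{density} into
\[
e^{-a(|z_n|^2-\ld_n^{-2})}\,\frac{\ld_n^2}\pi e^{-\ld_n^2|z_n|^2}
=\frac{e^{a/\ld_n^2}}{1+a/\ld_n^2}\cdot\frac{\ld_n^2+a}\pi e^{-(\ld_n^2+a)|z_n|^2}.
\]
The second factor on the right is the density of $g_n/\sqrt{\ld_n^2+a}$. Therefore
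\begin{equation}\label{tilt}
\mu\big(\|u_N\|_p>t,\ M_N\le K\big)
\le e^{aK}\bigg(\prod_{n=0}^N\frac{e^{a/\ld_n^2}}{1+a/\ld_n^2}\bigg)\,\PP\big(\|TX\|_p>t\big),
\end{equation}
where $X=(g_0,\dots,g_N)$ and $Tz=\sum_{n=0}^N(\ld_n^2+a)^{-1/2}z_nh_n$.

Since $y-\log(1+y)\le\min(y,y^2)$ for $y\ge0$, the logarithm of the product is at most
\[
\sum_{n\le a}\frac a{\ld_n^2}+\sum_{n>a}\frac{a^2}{\ld_n^4}\les a\log a .
\]
Next, $\|Tz\|_{\cH^1}^2+a\|Tz\|_2^2=|z|^2$, so \eqref{GNS} gives $\|Tz\|_p\les a^{-(1-\theta)/2}|z|$. As $T$ is linear, the map $z\mapsto\|Tz\|_p$ is $L$-Lipschitz with $L^2\les a^{-(1-\theta)}$. By Corollary~\ref{COR:Lp}, $\E\|TX\|_p\le m\le t/2$. Lemma~\ref{LEM:conc} then bounds the probability on the right of \eqref{tilt} by $\exp(-c\,a^{1-\theta}t^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:1}~\textup{(i)} and Theorem~\ref{THM:2}~\textup{(i)}]
Here $\delta=\frac2p-\theta>0$. For $s\ge s_0=\max(2,(2m)^p)$, take $a=s$ and $t=s^{1/p}$ in \eqref{tail}. This gives
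\begin{align*}
\int G_N^r\,d\mu
&\le e^{r\kappa s_0}+r\kappa\int_{s_0}^\infty e^{r\kappa s}\,\mu\big(\|u_N\|_p^p>s,\ M_N\le K\big)\,ds\\
&\le e^{r\kappa s_0}+r\kappa\int_{s_0}^\infty\exp\big((r\kappa+K)s+Cs\log s-c\,s^{1+\delta}\big)\,ds .
\end{align*}
The last expression is finite and independent of $N$, which proves \eqref{unif}.

The variable $M$ has no atoms, because it is the sum of the atomless variable $M_0$ and the independent variable $M-M_0$. So $|M|\ne K$ almost surely, and $\ind_{\{|M_N|\le K\}}\to\ind_{\{|M|\le K\}}$ almost surely. With Corollary~\ref{COR:Lp}, this shows that $G_N\to G$ in probability. Since $G_N$ is bounded in $L^{2r}(\mu)$, Vitali's theorem gives convergence in $L^r(\mu)$. In particular, $\cZ_{K,N}\to\cZ_K<\infty$.

Finally, by independence,
\[
\cZ_K\ge\mu(|M|\le K)\ge\mu\big(|M_N|\le\tfrac K2\big)\,\mu\big(|M-M_N|\le\tfrac K2\big).
\]
The first factor is positive for each $N$, since the density \eqref{density} is positive on a neighborhood of the sphere $|z|^2=s_N$. The second factor tends to $1$. Thus $\cZ_K>0$, and $\cZ_{K,N}^{-1}G_N\to\cZ_K^{-1}G$ in $L^1(\mu)$. This is the convergence in total variation.
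\end{proof}

\section{Non-normalizability}

\subsection{Blow-up profiles}
We need a concentrated function in $E_N$ whose Wick-ordered mass is zero.

\begin{lemma}\label{LEM:profile}
Let $2<p<\infty$. For all large $N$, there is $f_N\in E_N$ such that
\[
\|f_N\|_2^2=s_N\qquad\text{and}\qquad\|f_N\|_p^2\ges N^\theta\log N .
\]
\end{lemma}

\begin{proof}
Fix a real-valued radial $\phi\in C_c^\infty(\R^d)$ with $\|\phi\|_2=1$. Let $\phi_R(x)=R^{d/2}\phi(Rx)$, where $R=\ld_N/(2\|\phi\|_{\cH^1})\sim\sqrt N$. For large $N$ we have $R\ge1$, and so
\[
\|\phi_R-\PN\phi_R\|_2\le\ld_N^{-1}\|\phi_R\|_{\cH^1}\le\ld_N^{-1}R\,\|\phi\|_{\cH^1}=\tfrac12 .
\]
With $p'$ the conjugate exponent of $p$, it follows that
\[
\tfrac34\le\|\PN\phi_R\|_2^2=\langle\PN\phi_R,\phi_R\rangle
\le\|\PN\phi_R\|_p\|\phi_R\|_{p'}=R^{-\theta}\|\phi\|_{p'}\|\PN\phi_R\|_p .
\]
Since $\|\PN\phi_R\|_2\le1$, the function $f_N=\sqrt{s_N}\,\PN\phi_R/\|\PN\phi_R\|_2$ has both properties.
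\end{proof}

\subsection{Proof of \texorpdfstring{\eqref{div}}{the divergence}}
Consider the polydisc
\[
D_N=\Big\{v\in E_N:\ |\langle v-f_N,h_n\rangle|\le\frac1{N+1}\ \text{ for }0\le n\le N\Big\}.
\]
Its volume is $|D_N|=\pi^{N+1}(N+1)^{-2(N+1)}$. Every $v\in D_N$ satisfies $\|v-f_N\|_2^2\le\frac1{N+1}$. Hence, for large $N$,
\[
\big|\|v\|_2^2-s_N\big|\le2\sqrt{\frac{s_N}{N+1}}+\frac1{N+1}\le K ,
\]
so the cutoff equals $1$ on $D_N$. Since $1\le\ld_n\le\ld_N$ for $n\le N$, the density \eqref{density} is bounded below on $D_N$ by
\begin{equation}\label{lower}
\pi^{-(N+1)}e^{-\ld_N^2(s_N+K)}\ge\frac{e^{-CN\log N}}{|D_N|}
\end{equation}
for all $N\ge N_0(K)$. The function $v\mapsto e^{\kappa\|v\|_p^p}$ is convex, and $f_N$ is the barycenter of $D_N$. By Jensen's inequality and Lemma~\ref{LEM:profile},
\begin{align*}
\cZ_{K,N}\ge\frac{e^{-CN\log N}}{|D_N|}\int_{D_N}e^{\kappa\|v\|_p^p}\,dv
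&\ge\exp\big(\kappa\|f_N\|_p^p-CN\log N\big)\\
&\ge\exp\big(c\kappa N^{p\theta/2}(\log N)^{p/2}-CN\log N\big).
\end{align*}
If $p\ge p^*(d)$, then $p\theta/2\ge1$ and $p/2>1$, so the right-hand side tends to infinity. This proves \eqref{div} in every dimension and for every $K>0$.

\subsection{Proof of Theorem~\ref{THM:1}~(ii) and Theorem~\ref{THM:2}~(ii)}
It remains to show that $\cZ_K=\infty$. Write $u=u_N+w$. The reflection $u_N+w\mapsto u_N-w$ changes the signs of the $g_n$ with $n>N$, so it preserves both $\mu$ and $M$. By convexity, and then by the independence of $u_N$ and $M-M_N$,
\begin{align*}
\cZ_K&=\int\ind_{\{|M|\le K\}}\,\frac{e^{\kappa\|u_N+w\|_p^p}+e^{\kappa\|u_N-w\|_p^p}}2\,d\mu\\
&\ge\int\ind_{\{|M|\le K\}}\,e^{\kappa\|u_N\|_p^p}\,d\mu
\ \ge\ \mu\big(|M-M_N|\le\tfrac K2\big)\,\cZ_{K/2,N}.
\end{align*}
(The convexity step is trivial where $\|w\|_p=\infty$.) As $N\to\infty$, the probability tends to $1$, and $\cZ_{K/2,N}\to\infty$ by \eqref{div}. The proof of both theorems is complete. \qed

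\begin{thebibliography}{99}

\bibitem{BO94} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{BS} D.~Brydges, G.~Slade, \emph{Statistical mechanics of the 2-dimensional focusing nonlinear Schr\"odinger equation}, Comm. Math. Phys. 182 (1996), 485--504.

\bibitem{BTT} N.~Burq, L.~Thomann, N.~Tzvetkov, \emph{Long time dynamics for the one dimensional non linear Schr\"odinger equation}, Ann. Inst. Fourier 63 (2013), 2137--2198.

\bibitem{Deng} Y.~Deng, \emph{Two-dimensional nonlinear Schr\"odinger equation with random radial data}, Anal. PDE 5 (2012), 913--960.

\bibitem{DR} V.~D.~Dinh, N.~Rougerie, \emph{Invariant Gibbs measures for 1D NLS in a trap}, arXiv:2301.02544.

\bibitem{DRTW} V.~D.~Dinh, N.~Rougerie, L.~Tolomeo, Y.~Wang, \emph{Statistical mechanics of the radial focusing nonlinear Schr\"odinger equation in general traps}, arXiv:2312.06232.

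\bibitem{GW} D.~Greco, Y.~Wang, \emph{Phase transition for weakly interacting focusing Gibbs measures with harmonic potential}, arXiv:2607.11608.

\bibitem{IRT} R.~Imekraz, D.~Robert, L.~Thomann, \emph{On random Hermite series}, Trans. Amer. Math. Soc. 368 (2016), 2763--2792.

\bibitem{LRS} J.~Lebowitz, H.~Rose, E.~Speer, \emph{Statistical mechanics of the nonlinear Schr\"odinger equation}, J. Statist. Phys. 50 (1988), 657--687.

\bibitem{LNR} M.~Lewin, P.~T.~Nam, N.~Rougerie, \emph{Gibbs measures based on 1D (an)harmonic oscillators as mean-field limits}, J. Math. Phys. 59 (2018), 041901.

\bibitem{Nir} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{OSeT} T.~Oh, K.~Seong, L.~Tolomeo, \emph{A remark on Gibbs measures with log-correlated Gaussian fields}, arXiv:2012.06729.

\bibitem{OST} T.~Oh, P.~Sosoe, L.~Tolomeo, \emph{Optimal integrability threshold for Gibbs measures associated with focusing NLS on the torus}, Invent. Math. 227 (2022), 1323--1429.

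\bibitem{Pisier} G.~Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, in: Probability and Analysis (Varenna, 1985), Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem{RSTW} T.~Robert, K.~Seong, L.~Tolomeo, Y.~Wang, \emph{Focusing Gibbs measures with harmonic potential}, arXiv:2212.11386.

\bibitem{Strauss} W.~Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{ZZZ} C.~Zhang, L.~Zhao, Y.~Zong, \emph{Thermodynamic analyticity, Gevrey singularities, and soliton condensation for the focusing quintic NLS Gibbs ensemble}, arXiv:2612.01139.

\end{thebibliography}

\end{document}
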